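\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,fullpage}
\usepackage[colorlinks=true,linkcolor=magenta,citecolor=cyan]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{theorem}

\renewcommand{\O}{\mathcal O}
\newcommand{\fram}{\mathfrak m}
\DeclareMathOperator{\td}{tr.deg}

\begin{document}

\title{A short proof that Frobenius split valuation rings are defectless}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Datta and Smith proved that a valuation of a function field over an $F$-finite field is Abhyankar exactly when its valuation ring is Frobenius split. We give a short, self-contained proof of their theorem and of its version for arbitrary $F$-finite fields. Both follow from a statement valid in every characteristic: in a finite extension of valued fields, the inclusion of valuation rings splits if and only if the degree is the product of the ramification index and the residue degree. The proof uses only linear algebra and treats all valuations at once.
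\end{abstract}

\maketitle

\section{Introduction}

The Frobenius map of a valuation ring of characteristic $p>0$ is always pure \cite{DS16}, but it need not split. Datta showed, by local uniformization, that it does split for Abhyankar valuations of $F$-finite function fields whose residue field is separable over the ground field \cite{Dat21}. Datta and Smith have now determined all the valuations of these fields for which it splits.

\begin{theorem}[{\cite[Theorem~1.2]{DS26}}]\label{thm:main}
Suppose that $k$ is a field of characteristic $p>0$ with $[k:k^p]<\infty$, that $K/k$ is a finitely generated field extension, and that $\nu$ is a valuation of $K$ trivial on $k$. Write $\nu^p=\nu|_{K^p}$. The following conditions are equivalent.
\begin{enumerate}[(i)]
\item The valuation ring $\O_\nu$ is Frobenius split.
\item The valuation $\nu$ is Abhyankar: $\dim_{\mathbf Q}(\Gamma_\nu\otimes\mathbf Q)+\td(\kappa_\nu/k)=\td(K/k)$.
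\item $[K:K^p]=[\Gamma_\nu:p\Gamma_\nu][\kappa_\nu:\kappa_\nu^p]$.
\item The extension $\nu/\nu^p$ is defectless.
\end{enumerate}
\end{theorem}

The equivalence of (ii), (iii) and (iv) is a count of degrees that was already known \cite{DS16,DS17}. The difficulty lies in deducing these conditions from (i). This note gives a simpler proof of that implication, and includes the remaining arguments so that no proof depends on a citation.

\subsection{Beyond function fields}
Datta and Smith obtain Theorem~\ref{thm:main} from the following result.

\begin{theorem}[{\cite[Theorem~1.3]{DS26}}]\label{thm:F-finite}
For any valuation $\nu$ of an $F$-finite field $K$ of characteristic $p>0$, the ring $\O_\nu$ is Frobenius split precisely when $[K:K^p]=[\Gamma_\nu:p\Gamma_\nu][\kappa_\nu:\kappa_\nu^p]$.
\end{theorem}

It turns out that Frobenius plays no role here. Theorem~\ref{thm:F-finite} is the case of the extension $K/K^p$ in the next statement, which we have not found elsewhere.

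\begin{theorem}\label{thm:split}
Let $L/K$ be a finite extension of fields of any characteristic, let $w$ be a valuation of $L$, and put $\nu=w|_K$. The inclusion $\O_\nu\subseteq\O_w$ has an $\O_\nu$-linear retraction if and only if
\[
[L:K]=[\Gamma_w:\Gamma_\nu][\kappa_w:\kappa_\nu].
\]
\end{theorem}

The idea is as follows. If the degree is too large, then multiplying an element by a suitable member of $\fram_w$ leaves its image under a retraction unchanged. Doing this $[\Gamma_w:\Gamma_\nu]$ times moves $1$ into $\fram_\nu\O_w$, and a retraction cannot take the value $1$ there.

\subsection{Relation to earlier work}
The proof in \cite{DS26} that splitting forces defectlessness has two cases. When $\fram_\nu$ is not finitely generated, it is uniformly $F$-compatible. A splitting then cannot lower values, and a duality lemma \cite[Lemma~4.3]{DS26} gives the degree formula. When $\fram_\nu$ is principal, the valuation is decomposed into a discrete valuation and a coarser one. The splitting is passed to both, the characterization of Frobenius split DVRs from \cite{DS16} is applied to the first, and induction on $[\Gamma_\nu:p\Gamma_\nu]$ to the second.

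We keep the linear forms used in that duality lemma, which its authors credit to ChatGPT. What is new is the repeated multiplication described above. It removes the lemma's hypothesis that values are not lowered. The case distinction, the compatible ideals, the composite valuations, the theorem on DVRs and the induction are then all unnecessary.

The other ingredients are known. Approximation by the span of a standard valuation-independent set is a familiar device; see the proof of \cite[Proposition~4.8]{Ked06}, and \cite{CKR20} for the general theory. We construct a retraction in the defectless case by the same projection as in \cite{Dat21,DS26}. For related work on complete valuation rings of rank one, see \cite{Yu25}.

\subsection{Notation and conventions}
Valuations are additive and of arbitrary rank, with $\nu(0)=\infty$. The symbols $\O_\nu$, $\fram_\nu$, $\kappa_\nu$ and $\Gamma_\nu$ stand for the valuation ring, maximal ideal, residue field and value group. A \emph{retraction} of a ring inclusion $A\subseteq B$ is an $A$-linear map $B\to A$ sending $1$ to $1$. A domain $R$ of characteristic $p$ is \emph{Frobenius split} if $R^p\subseteq R$ has a retraction. A field $K$ of characteristic $p$ is \emph{$F$-finite} if $[K:K^p]<\infty$.

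\section{Preliminaries on valuations}

Both lemmas in this section are classical; see \cite[Lemma~3.2.2]{EP05} and \cite[Chapter~VI, \S10.3]{Bou98}.

\begin{lemma}\label{lem:min}
Let $L/K$ be a field extension, $w$ a valuation of $L$, and $\nu=w|_K$. Suppose that $a_1,\dots,a_e\in L^\times$ have values in distinct cosets of $\Gamma_\nu$, and that $b_1,\dots,b_f\in\O_w$ have residues linearly independent over $\kappa_\nu$. Then for all $c_{ij}\in K$,
\[
w\Big(\sum_{i,j}c_{ij}a_ib_j\Big)=\min_{i,j}w(c_{ij}a_i).
\]
In particular the $a_ib_j$ are linearly independent over $K$. Hence, if $L/K$ is finite,
\begin{equation}\label{eq:fund}
[\Gamma_w:\Gamma_\nu][\kappa_w:\kappa_\nu]\le[L:K].
\end{equation}
\end{lemma}

\begin{proof}
Put $s_i=\sum_jc_{ij}b_j$, ignoring any $i$ for which all $c_{ij}$ vanish. Dividing $s_i$ by a coefficient of least value gives an element of $\O_w$ with nonzero residue. Thus $w(s_i)=\min_j\nu(c_{ij})\in\Gamma_\nu$. The terms $a_is_i$ therefore have distinct values, and the value of their sum is the least of these.
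\end{proof}

\begin{lemma}[Abhyankar's inequality]\label{lem:abh}
Let $K/k$ be a finitely generated field extension and $\nu$ a valuation of $K$ trivial on $k$. Then
\[
\dim_{\mathbf Q}(\Gamma_\nu\otimes\mathbf Q)+\td(\kappa_\nu/k)\le\td(K/k).
\]
In the case of equality, the group $\Gamma_\nu$ and the field extension $\kappa_\nu/k$ are finitely generated.
\end{lemma}

\begin{proof}
Let $x_1,\dots,x_r\in K^\times$ have $\mathbf Z$-linearly independent values, and let $y_1,\dots,y_s\in\O_\nu$ have residues $\bar y_j$ algebraically independent over $k$. Write a nonzero polynomial expression in $x,y$ over $k$ as $\sum_\alpha x^\alpha P_\alpha(y)$, with each $P_\alpha\ne0$. The $P_\alpha(y)$ are units of $\O_\nu$, and the $x^\alpha$ have distinct values. So the sum equals $x^\beta(P_\beta(y)+g)$, where $x^\beta$ has the least value and $g\in\fram_\nu$. As this is nonzero, the elements $x_i,y_j$ are algebraically independent, which proves the inequality.

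The same expression shows that $k(x,y)$ has value group $\sum_i\mathbf Z\nu(x_i)$ and residue field $k(\bar y)$. In the case of equality we can take $r+s=\td(K/k)$. Then $K/k(x,y)$ is finite, and \eqref{eq:fund} gives the last assertion.
\end{proof}

\section{Abhyankar valuations in prime characteristic}

Let $\nu$ be a valuation of a field $K$ of characteristic $p>0$. Its restriction $\nu^p$ to $K^p$ has valuation ring $\O_\nu^p$, value group $p\Gamma_\nu$ and residue field $\kappa_\nu^p$. It determines $\nu$, since $p\nu(x)=\nu^p(x^p)$. For $F$-finite $K$, the \emph{defect} of $\nu/\nu^p$ is by definition
\[
\frac{[K:K^p]}{[\Gamma_\nu:p\Gamma_\nu][\kappa_\nu:\kappa_\nu^p]},
\]
and \emph{defectless} means that this number is $1$. So (iv) in Theorem~\ref{thm:main} is a restatement of (iii). The next result comes from \cite[Theorem~5.1]{DS16} and \cite{DS17}.

\begin{proposition}\label{prop:count}
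Conditions \textup{(ii)} and \textup{(iii)} of Theorem~\ref{thm:main} are equivalent.
\end{proposition}

\begin{proof}
Put $q=[k:k^p]$. A finitely generated extension $E/k$ of transcendence degree $m$ has $[E:E^p]=qp^m$. Indeed, $E$ is finite over some $E_0=k(t_1,\dots,t_m)$, for which the formula is clear, and
\[
[E:E^p][E^p:E_0^p]=[E:E_0][E_0:E_0^p],\qquad [E^p:E_0^p]=[E:E_0].
\]
Likewise, a finitely generated torsion-free abelian group $G$ of rank $m$ has $[G:pG]=p^m$.

Now let $r=\dim_{\mathbf Q}(\Gamma_\nu\otimes\mathbf Q)$, $s=\td(\kappa_\nu/k)$ and $d=\td(K/k)$. Finitely many elements of $\Gamma_\nu$ that are distinct modulo $p\Gamma_\nu$ remain distinct modulo $pG$, where $G$ is the group they generate. Finitely many elements of $\kappa_\nu$ that are linearly independent over $\kappa_\nu^p$ remain so over $E^p$, where $E$ is the field they generate over $k$. Hence $[\Gamma_\nu:p\Gamma_\nu]\le p^r$ and $[\kappa_\nu:\kappa_\nu^p]\le qp^s$. By Lemma~\ref{lem:abh},
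\[
[\Gamma_\nu:p\Gamma_\nu][\kappa_\nu:\kappa_\nu^p]\le qp^{r+s}\le qp^d=[K:K^p].
\]
Thus (iii) forces $r+s=d$. Conversely, if $r+s=d$, then $\Gamma_\nu$ and $\kappa_\nu/k$ are finitely generated by Lemma~\ref{lem:abh}, so both inequalities are equalities.
\end{proof}

\section{A ramification-theoretic criterion for splitting}

\begin{proof}[Proof of Theorem~\ref{thm:split}]
The numbers $e=[\Gamma_w:\Gamma_\nu]$ and $f=[\kappa_w:\kappa_\nu]$ satisfy $ef\le[L:K]$ by \eqref{eq:fund}. Choose $a_1,\dots,a_e\in L^\times$ whose values represent $\Gamma_w/\Gamma_\nu$, and $b_1,\dots,b_f\in\O_w$ whose residues form a basis of $\kappa_w$ over $\kappa_\nu$. Take $a_1=b_1=1$.

Suppose that $ef=[L:K]$. By Lemma~\ref{lem:min}, the $a_ib_j$ form a $K$-basis of $L$, and the coefficient of $a_1b_1=1$ in any $x\in L$ has value at least $w(x)$. Taking this coefficient is therefore a retraction $\O_w\to\O_\nu$.

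Conversely, let $\sigma\colon\O_w\to\O_\nu$ be a retraction. Since $e\Gamma_w\subseteq\Gamma_\nu$, we have $L=K\cdot\O_w$, so $\sigma$ extends to a $K$-linear map $\sigma\colon L\to K$. Assume for a contradiction that $ef<[L:K]$. Then the $ef$ homogeneous $K$-linear equations
\[
\sigma(ca_ib_j)=0\qquad(1\le i\le e,\ 1\le j\le f)
\]
have a nonzero solution $c\in L$.

\smallskip
\noindent\emph{Claim. For every $x\in L^\times$ there is a $z\in\fram_w$ with $\sigma(xz)=\sigma(x)$.}
\smallskip

Choose $i$ and $t\in K^\times$ so that $u=x/(tca_i)$ is a unit of $\O_w$. Choose an $\O_\nu$-linear combination $b$ of the $b_j$ with the same residue as $u$. Then $z=1-b/u$ lies in $\fram_w$, and $x-xz=tca_ib$ is killed by $\sigma$. This proves the claim.

Applying the claim $e$ times, starting from $x=1$, gives nonzero $z_1,\dots,z_e\in\fram_w$ with
\[
1=\sigma(1)=\sigma(z_1)=\sigma(z_1z_2)=\dots=\sigma(z_1\cdots z_e).
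\]
The positive element $e\cdot\min_i w(z_i)$ belongs to $\Gamma_\nu$, so it is the value of some $\pi\in\fram_\nu$. Then $z_1\cdots z_e\in\pi\O_w$, whence $1\in\pi\,\sigma(\O_w)\subseteq\fram_\nu$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:F-finite} and~\ref{thm:main}]
Theorem~\ref{thm:F-finite} is Theorem~\ref{thm:split} for the extension $K/K^p$ and the valuations $\nu/\nu^p$. The field $K$ of Theorem~\ref{thm:main} is $F$-finite, so (i) and (iii) are equivalent. Proposition~\ref{prop:count} and the definition of the defect supply the other equivalences.
\end{proof}

\begin{remark}
A single application of the claim would not be enough, because a retraction need not send $\fram_w$ into $\fram_\nu$. For example, $\mathbf F_p[t]_{(t)}$ is free over its subring of $p$-th powers on $1,t,\dots,t^{p-1}$, so it has a Frobenius splitting with $t\mapsto1$. This is the obstacle that the induction in \cite{DS26} circumvents.
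\end{remark}

\subsection{Fields that are not \emph{F}-finite}
Datta and Smith ask for splitting criteria when $[K:K^p]$ is infinite \cite[\S4]{DS26}. Since Theorem~\ref{thm:split} applies to intermediate fields, it gives a partial answer.

\begin{corollary}
Let $\nu$ be a valuation of a field $K$ of characteristic $p>0$. If $\O_\nu$ is Frobenius split, then
\[
[E:K^p]=[\Gamma_{\nu|_E}:p\Gamma_\nu][\kappa_{\nu|_E}:\kappa_\nu^p]
\]
for every finite subextension $E/K^p$ of $K/K^p$. The converse holds if $[K:K^p]$ is countable.
\end{corollary}

\begin{proof}
A Frobenius splitting restricts to a retraction $\O_\nu\cap E\to\O_\nu^p$, so the equality follows from Theorem~\ref{thm:split}.

For the converse, write $K$ as the union of a chain $K^p=E_0\subseteq E_1\subseteq\cdots$ of finite extensions. Degrees, ramification indices and residue degrees are multiplicative in towers, so each $E_{n+1}/E_n$ satisfies the equality in Theorem~\ref{thm:split}. Choose retractions $\rho_n\colon\O_\nu\cap E_{n+1}\to\O_\nu\cap E_n$. Each $\rho_n$ is the identity on $\O_\nu\cap E_n$, so the maps $\rho_0\circ\dots\circ\rho_n$ extend one another. Their union is a retraction $\O_\nu\to\O_\nu^p$.
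\end{proof}

\begin{thebibliography}{CKR20}

\bibitem[Bou98]{Bou98}
N.~Bourbaki, \emph{Commutative algebra. Chapters 1--7}, Springer, Berlin, 1998.

\bibitem[CKR20]{CKR20}
P.~Cubides Kovacsics, F.-V.~Kuhlmann and A.~Rzepka, \emph{On valuation independence and defectless extensions of valued fields}, J. Algebra \textbf{555} (2020), 69--95.

\bibitem[Dat21]{Dat21}
R.~Datta, \emph{Frobenius splitting of valuation rings and $F$-singularities of centers}, Algebra Number Theory \textbf{15} (2021), 2485--2512.

\bibitem[DS16]{DS16}
R.~Datta and K.~E. Smith, \emph{Frobenius and valuation rings}, Algebra Number Theory \textbf{10} (2016), 1057--1090.

\bibitem[DS17]{DS17}
R.~Datta and K.~E. Smith, \emph{Correction to the article ``Frobenius and valuation rings''}, Algebra Number Theory \textbf{11} (2017), 1003--1007.

\bibitem[DS26]{DS26}
R.~Datta and K.~E. Smith, \emph{Frobenius splitting of valuation rings revisited}, arXiv preprint, October 2026.

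\bibitem[EP05]{EP05}
A.~J. Engler and A.~Prestel, \emph{Valued fields}, Springer, Berlin, 2005.

\bibitem[Ked06]{Ked06}
K.~S. Kedlaya, \emph{Basis discrepancies for extensions of valued fields}, arXiv:math/0604212.

\bibitem[Yu25]{Yu25}
J.~Yu, \emph{Frobenius finiteness and splitting for complete valuation rings of rank one in positive and mixed characteristic}, arXiv:2512.03952.

\end{thebibliography}

\end{document}
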